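\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\K}{\Bbbk}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\db}{\mathrm{db}}
\newcommand{\oev}{\overline{\mathrm{ev}}}
\newcommand{\odb}{\overline{\mathrm{db}}}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The Integral on Quantum Groups of Yang--Baxter Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the matrix quantum group of a closed Yang--Baxter operator has a non-zero integral whenever the braid group representations of the operator are completely reducible. No Hecke relation is assumed, and the field is arbitrary. Under the same hypothesis the tensor category of comodules depends only on the kernels of these representations. Both results come from a Cramer rule that holds for every closed Yang--Baxter operator. We also obtain orthogonality relations and an HCIZ formula.
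\end{abstract}

\maketitle

\section*{Introduction}

The formula of Itzykson and Zuber \cite{IZ},
\[
\int_{U(d)}\Tr(MUNU^{-1})^n\,dU=\sum_{\lambda}\frac{d_\lambda}{r_\lambda}\,\Phi_\lambda(M)\,\Phi_\lambda(N),
\]
follows from Schur's orthogonality relations. Here $\Phi_\lambda$ is an irreducible character, $r_\lambda$ is its degree and $d_\lambda$ is its multiplicity in the $n$-th tensor power. Alfaro, Medina and Urrutia \cite{AMU} found the analogue for $U(r|s)$, where only the typical $\lambda$ contribute. Ph\`ung H\^o Hai \cite{H2} proved a quantum version by constructing an integral on the Hopf algebra $H_R$ of a Hecke symmetry $R$, for $q$ not a root of unity.

A left integral on a Hopf algebra is a linear form $\int$ with $(\mathrm{id}\ot\int)\Delta(h)=\int(h)\,1$. Cosemisimple and finite dimensional Hopf algebras have non-zero integrals, but most others do not. In Hai's situation the matrix bialgebra $E_R$ is cosemisimple, its Hopf envelope $H_R$ in general is not, and an integral exists nevertheless. His proof uses Murphy operators, hook partitions, and a formula for the quantum dimension that he had to assume. Later work removed the assumption and showed that the category of $H_R$-comodules depends only on $q$ and the birank \cite{DH,H4}. All these arguments rely on the representation theory of the Hecke algebra.

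We show that the Hecke relation is not needed. Let $R$ be any closed Yang--Baxter operator on a space $V$ of dimension $d$, over any field. Our main results are the following.

\begin{enumerate}
\item[(A)] \emph{There is a non-zero comodule $X\subset V^{\ot m}$, with $m<3d^2$, such that $X\ot V^*$ is a polynomial comodule. Hence $H_R$ is a flat localization of the image of $E_R$} (Theorem \ref{cramer} and Corollary \ref{flat}).
\item[(B)] \emph{If the braid group representations on all $V^{\ot n}$ are completely reducible, then $H_R$ has a non-zero integral} (Theorem \ref{main}).
\item[(C)] \emph{Under the same hypothesis, the braided category of $H_R$-comodules is determined by the kernels of these representations} (Theorem \ref{equiv}).
\end{enumerate}

For instance, (B) applies to every closed unitary or Hermitian solution of the Yang--Baxter equation, whatever its number of eigenvalues. Its hypothesis cannot be omitted, since $GL_d$ has no integral in positive characteristic for $d\geq2$ \cite{Su}. The hypothesis is not necessary either, as quantum groups at roots of unity show \cite{APW}. For arbitrary $R$ we give a necessary and sufficient condition in terms of polynomial comodules (Theorem \ref{criterion}).

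Statement (A) is a Cramer rule in which the determinant is a matrix. The earlier Cramer rules for matrix bialgebras start from a group-like quantum determinant, obtained under additional hypotheses from the top degree of a finite dimensional exterior or Nichols algebra \cite{Gu,Ha1,FG}. Already for $GL(1|1)$ there is no group-like element of positive degree in $E_R$.

Our starting point is that the $n!$ permutation braids must be linearly dependent on $V^{\ot n}$ for large $n$. Etingof and Penneys \cite{EP} used this comparison of factorial with exponential growth to prove rigidity in braided categories, and we borrow it from them. The use of comodules that split exact sequences comes from \cite{H3}; see also \cite{BEO}. As in \cite{H4}, the equivalence in (C) is obtained from a bi-Galois algebra.

Section \ref{s1} fixes the notation. In Section \ref{s2} we prove the Cramer rule and the general criterion. The map $E_R\to H_R$ need not be injective, and Section \ref{s3} controls its kernel. Statements (B) and (C) are deduced in Section \ref{s4}. In Section \ref{s5} we assume that the $V^{\ot n}$ are semisimple $H_R$-comodules, compute the integral, and derive the HCIZ formula.

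\section{Quantum groups associated to Yang--Baxter operators}\label{s1}

Let $V$ be a vector space of dimension $d\geq1$ over a field $\K$. Denote the canonical maps by $\ev:V^*\ot V\to\K$ and $\db:\K\to V\ot V^*$. A \emph{Yang--Baxter operator} is an invertible operator $R$ on $V\ot V$ such that $R_1R_2R_1=R_2R_1R_2$, where $R_i$ is $R$ acting in the places $i,i+1$. It is \emph{closed} if both maps
\begin{equation}\label{closed}
(\ev\ot1\ot1)(1\ot R^{\pm1}\ot1)(1\ot1\ot\db):V^*\ot V\longrightarrow V\ot V^*
\end{equation}
are invertible. All our operators are assumed to be closed. We use no gradings: an even operator on a super space is regarded as an operator on the underlying space.

The $R_i$ define a representation of the braid group on $V^{\ot n}$. Let $\cB_n\subset\End(V^{\ot n})$ be the image of the group algebra. We embed $\cB_n$ in $\cB_{n+1}$ by $x\mapsto x\ot1$. We call $R$ \emph{semisimple} if all $\cB_n$ are semisimple, that is, if all these representations are completely reducible.

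The bialgebra $E_R$ is generated by the entries of a $d\times d$ matrix $Z$, subject to $RZ_1Z_2=Z_1Z_2R$. Its component of degree $n$ is dual to the commutant of $\cB_n$. Hence $E_R$ is cosemisimple if $R$ is semisimple. The algebra $H_R$ is generated by the entries of two matrices $Z,T$, subject to
\[
RZ_1Z_2=Z_1Z_2R,\qquad ZT=TZ=1 .
\]
It is a Hopf algebra with bijective antipode, and $S(Z)=T$. The category $\cC_R$ of its finite dimensional right comodules is rigid and braided, with braiding $c$ satisfying $c_{V,V}=R$; see \cite{Ly,Ha2}. The braidings between $V$ and $V^*$ are the maps \eqref{closed} and their inverses.

We write $Z^M$ for the coefficient matrix of a comodule $M$. A word $w$ in the letters $V,V^*$ defines a tensor product $V^w$. Its coefficient matrix $Z^w$ is the corresponding product of copies of $Z$ and of the transpose of $T$. An \emph{elementary map} is a map $1\ot g\ot1:V^w\to V^{w'}$ with $g\in\{R,\ev,\db\}$. The entries of all the $Z^w$ form a basis of the free algebra on $Z,T$. The ideal defining $H_R$ is spanned by the entries of the matrices
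\begin{equation}\label{rel}
fZ^w-Z^{w'}f,\qquad f:V^w\to V^{w'}\ \text{elementary}.
\end{equation}
Every object of $\cC_R$ is a subquotient of a direct sum of comodules $V^w$. It is called \emph{polynomial} if it is a subquotient of a direct sum of powers $V^{\ot n}$. Equivalently, its coefficients lie in the image $\bar E_R$ of $E_R$ in $H_R$.

Put $\oev=\ev\circ c_{V,V^*}$ and $\odb=c_{V,V^*}\circ\db$. Both are non-degenerate, because in a braided category a left dual is also a right dual \cite[Ch.~8]{EGNO}. Naturality of the braiding gives
\begin{align}
(1\ot c_{V,V^*})(R\ot1)(1\ot\db)&=\db\ot1,\label{nat1}\\
(\oev\ot1)(1\ot c_{V,V^*})&=(1\ot\oev)(R^{-1}\ot1).\label{nat2}
\end{align}
The \emph{partial trace} of $g:A\ot V\to A'\ot V$ is
\[
\ptr(g)=(1\ot\oev)(g\ot1)(1\ot\db):A\longrightarrow A'.
\]
By \eqref{nat1} and \eqref{nat2},
\[
\ptr(R)=1,\qquad \vartheta:=\ptr(R^{-1})=(\oev\ot1)(1\ot\odb).
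\]
In particular $\vartheta$ is an automorphism of the comodule $V$. The pairing $\ev^+=\oev\circ(\vartheta^{-1}\ot1)$ is inverse to $\odb$, so that
\begin{equation}\label{zigzag}
(1_{V^*}\ot\ev^+)(\odb\ot1_{V^*})=1_{V^*}.
\end{equation}
We define $C\in\End(V)$ by $\oev(v\ot\xi)=\xi(Cv)$. This is the reflection operator, and $\ptr(g)=\Tr_V((1\ot C)g)$.

We shall use the following facts on a Hopf algebra with bijective antipode \cite{Sw}, \cite[Ch.~5]{DNR}, \cite[Ch.~4, 6]{EGNO}. A non-zero left integral exists if and only if there is a non-zero finite dimensional injective comodule. In that case the integral is unique up to a scalar, the form $(y,h)\mapsto\int(yh)$ is non-degenerate, and $(\int\ot\,\mathrm{id})\Delta(h)=\int(h)\,\alpha$ for a group-like element $\alpha$. Finite dimensional injective comodules are projective, and they remain injective after tensoring with any finite dimensional comodule.

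We say that $X\in\cC_R$ \emph{splits} a short exact sequence if the sequence splits after tensoring with $X$.

\begin{lem}\label{split}
If $X^{\ot k}$ splits a sequence for some $k\geq1$, then $X$ splits it. If $X\neq0$ splits all short exact sequences in $\cC_R$, then $X$ is injective and $H_R$ has a non-zero integral.
\end{lem}

\begin{proof}
The comodule $X$ is a retract of $X\ot X^*\ot X\cong X^*\ot X^{\ot2}$. By induction it is a retract of $X^{*\ot(k-1)}\ot X^{\ot k}$. A retract of a split sequence is split, which gives the first claim. Under the second hypothesis the functor $\Hom(-,X^*\ot X)\cong\Hom(X\ot-,X)$ is exact. So $X^*\ot X$ is injective, and so is the retract $X$ of $X\ot X^*\ot X$.
\end{proof}

We end this section with examples. The operator $R$ is semisimple in each of the following cases.
\begin{enumerate}
\item[(a)] The braid group representations factor through semisimple algebras, such as Hecke or Birman--Murakami--Wenzl algebras with generic parameters.
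\item[(b)] $\K=\mathbb C$ and $R$ is normal for some inner product on $V$. Then $R^\dagger$ is a polynomial in $R$, so $\cB_n$ is a $*$-algebra.
\item[(c)] $\K$ has characteristic zero and the braid groups have finite images.
\end{enumerate}
For the operator $R(v_i\ot v_j)=q_{ij}v_j\ot v_i$ one finds $\vartheta=\mathrm{diag}(q_{ii}^{-2})$. If $q_{11}^2\neq q_{22}^2$, the entry $z_{12}$ of $Z$ therefore vanishes in $H_R$ but not in $E_R$. Thus $E_R\to H_R$ is not injective in general.

\section{Cramer's rule for $H_R$}\label{s2}

In this section $R$ need not be semisimple. Write $\cB_mR_m\cB_m$ for the linear span in $\cB_{m+1}$ of the products $aR_mb$ with $a,b\in\cB_m$. Put
\[
J_m=\{x\in\cB_m\ :\ x\ot1\in\cB_mR_m\cB_m\}.
\]
This is a two-sided ideal of $\cB_m$.

\begin{lem}\label{count}
We have $J_m\neq0$ for some $m$ with $1\leq m<3d^2$.
\end{lem}

\begin{proof}
For a permutation $w$ let $R_w$ be the product of the $R_i$ along a reduced expression of $w$. For $n=3d^2$ we have $n!>(n/3)^n=\dim\End(V^{\ot n})$. So there is a least $n$ for which the $R_w$, $w\in\mathfrak S_n$, are linearly dependent, and $2\leq n\leq3d^2$.

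Put $\Gamma_i=R_{n-1}R_{n-2}\cdots R_i$ for $i<n$, and $\Gamma_n=1$. Each $R_w$ has the form $R_{w'}\Gamma_i$ for a unique pair $(w',i)$ with $w'\in\mathfrak S_{n-1}$. A non-trivial relation thus reads
\[
\sum_{i=1}^n y_i\Gamma_i=0,\qquad y_i\in\cB_{n-1}.
\]
By the minimality of $n$, some $y_i$ is non-zero. Let $j$ be the largest such index.

The braid relations give $\Gamma_iR_k=R_{k-1}\Gamma_i$ for $i<k<n$. Hence, for $i<j$,
\[
\Gamma_i\Gamma_j^{-1}=R_{j-1}^{-1}\cdots R_{n-2}^{-1}\,\Gamma_i\ \in\ \cB_{n-1}R_{n-1}\cB_{n-1}.
\]
Multiplying the relation on the right by $\Gamma_j^{-1}$, we get $y_j\in J_{n-1}$.
\end{proof}

For morphisms $a:Y\ot V\to A$ and $b:A\to Y\ot V$ in $\cC_R$ we define
\begin{align*}
a^\flat&=(a\ot1)(1_Y\ot\db):Y\to A\ot V^*,\\
b^\sharp&=(1_Y\ot\ev^+)(b\ot1):A\ot V^*\to Y.
\end{align*}

\begin{lem}\label{rotate}
Let $x$ be an endomorphism of $A$ such that
\begin{equation}\label{key}
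x\ot1_V=(a\ot1)(1_Y\ot R)(b\ot1).
\end{equation}
Then $x\ot1_{V^*}=a^\flat b^\sharp$.
\end{lem}

\begin{proof}
Apply the operation $g\mapsto(1_A\ot c_{V,V^*})(g\ot1)(1_A\ot\db)$ to both sides of \eqref{key}. By \eqref{nat1} the result is
\[
x\ot\odb=(a^\flat\ot1_V)\,b .
\]
Now tensor on the right with $1_{V^*}$, compose with $1\ot\ev^+$, and use \eqref{zigzag}.
\end{proof}

\begin{thm}[Cramer's rule]\label{cramer}
Let $R$ be a closed Yang--Baxter operator. Let $0\neq x\in J_m$, as provided by Lemma \ref{count}, and put $X=xV^{\ot m}$. Then $X\ot V^*$ is polynomial. For every $M\in\cC_R$, the comodule $X^{\ot k}\ot M$ is polynomial for all large $k$.
\end{thm}

\begin{proof}
Write $x\ot1=\sum_{i=1}^ra_iR_mb_i$. This is \eqref{key} with $A=V^{\ot m}$, $Y=(V^{\ot(m-1)})^{\oplus r}$, $a=(a_i)$ and $b=(b_i)$. By Lemma \ref{rotate}, the comodule $X\ot V^*$ is the image of $a^\flat b^\sharp$. So it is a subquotient of $Y$.

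Suppose that $w$ contains $i$ letters $V$ and $j\leq k$ letters $V^*$. The braiding identifies $X^{\ot k}\ot V^w$ with $(X\ot V^*)^{\ot j}\ot X^{\ot(k-j)}\ot V^{\ot i}$, which is polynomial. The claim for $M$ follows by passing to direct sums and subquotients.
\end{proof}

In matrix form the rule reads
\[
(xZ^{\ot m})_1\,(T^t)_2=\sum_i a_i^\flat\,Z^{\ot(m-1)}\,b_i^\sharp .
\]
For the flip, $x$ is the antisymmetrizer of degree $d$ and the right-hand side gives the adjugate matrix.

\begin{cor}\label{flat}
The algebra $H_R$ is flat over $\bar E_R$ on both sides, and the inclusion is an epimorphism of rings. If $E_R$ is noetherian, then so is $H_R$.
\end{cor}

\begin{proof}
An element $h\in H_R$ is a coefficient of some $M\in\cC_R$. Take $k$ such that $M\ot X^{\ot k}$ is polynomial, and let $(u_{ij})$ be the coefficient matrix of $X^{\ot k}$. Then
\[
u_{1j}\in\bar E_R,\qquad hu_{1j}\in\bar E_R,\qquad \sum_ju_{1j}S(u_{j1})=1 .
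\]
For an inclusion of rings, the existence of such elements for each $h$ characterizes flat epimorphisms \cite[Thm.~XI.2.1]{St}. It also shows that every right ideal $L$ of $H_R$ equals $(L\cap\bar E_R)H_R$. The other side is symmetric.
\end{proof}

\begin{thm}\label{criterion}
The Hopf algebra $H_R$ has a non-zero integral if and only if some non-zero polynomial comodule $P$ splits all short exact sequences of polynomial comodules. In that case $P\ot X$ is injective.
\end{thm}

\begin{proof}
Suppose that $P$ exists, and take a short exact sequence in $\cC_R$. After tensoring with some $X^{\ot k}$, $k\geq1$, its terms are polynomial. So it is split by $P\ot X^{\ot k}$, and therefore by $(P\ot X)^{\ot k}$. Now apply Lemma \ref{split}.

Conversely, let $I$ be a non-zero finite dimensional injective comodule. For large $k$ the comodule $P=X^{\ot k}\ot I$ is polynomial. It splits every sequence in $\cC_R$, because all $P\ot M$ are injective.
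\end{proof}

\section{The kernel of $E_R\to H_R$}\label{s3}

Theorem \ref{criterion} concerns $\bar E_R$, whereas semisimplicity of $R$ concerns $E_R$. We now compare the two. In view of (C), we treat two operators at once.

Let $R,R'$ be closed semisimple operators on $V,V'$. Assume that for each $n$ the two representations of the group algebra of the braid group have the same kernel. Their images are then identified with one algebra $\cB_n$. The case $R'=R$ is allowed.

Define $E_{R,R'}$ and $H_{R,R'}$ like $E_R$ and $H_R$, with rectangular matrices $Z,T$ and the relation $RZ_1Z_2=Z_1Z_2R'$. The component of degree $n$ of $E_{R,R'}$ is dual to $\Hom_{\cB_n}(V'^{\ot n},V^{\ot n})$. The relations of $H_{R,R'}$ are \eqref{rel}, with the second $f$ replaced by the corresponding map $f'$ for $R'$.

A non-zero ideal of a semisimple algebra contains a non-zero idempotent. By Lemma \ref{count} we may fix an idempotent $0\neq e\in J_m$. Let $W\subset E_{R,R'}$ be the span of the entries of $eZ^{\ot m}$. The aim of this section is the following statement.

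\begin{pro}\label{torsion}
If a homogeneous element $y\in E_{R,R'}$ vanishes in $H_{R,R'}$, then $W^ky=0$ in $E_{R,R'}$ for some $k$.
\end{pro}

In the next three lemmas we work in the braided category $\cC_R\times\cC_{R'}$. There we write $V$ for the pair $(V,V')$, $R$ for $(R,R')$, and $X$ for the image of $e$. The algebra $\cB_n$ acts diagonally. The formulas of Sections \ref{s1} and \ref{s2} hold componentwise.

\begin{lem}\label{absorb}
For every $g\in\cB_{n+1}$ we have $e\ot g\in\cB_{m+n}R_{m+n}\cB_{m+n}$.
\end{lem}

\begin{proof}
Write $e\ot1=\sum_ia_iR_mb_i$. Put $A=V^{\ot n}$, $\tau=c_{A,V}$ and $h=g\tau^{-1}\in\cB_{n+1}$. Let $1_j$ be the identity of $V^{\ot j}$. The operators $a_i,b_i$ act only on the first $m$ factors, so
\[
e\ot g=(1_m\ot h)(e\ot1_V\ot1_A)(1_m\ot\tau)=\sum_ia_i\,(1_m\ot h)\,R_m\,(1_m\ot\tau)\,b_i .
\]
Here $R_m(1_m\ot\tau)=1_{m-1}\ot c_{V\ot A,V}=R_mR_{m+1}\cdots R_{m+n}$. Moving $h$ through this braiding gives
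\[
e\ot g=\sum_i\big(a_iR_m\cdots R_{m+n-1}\big)\,R_{m+n}\,\big((1_{m-1}\ot h\ot1)\,b_i\big).
\]
Both bracketed factors lie in $\cB_{m+n}$.
\end{proof}

Call an object \emph{free} if it is a finite direct sum of powers of $V$. A morphism between free objects is a \emph{braid morphism} if its components $V^{\ot n}\to V^{\ot n}$ lie in $\cB_n$ and its other components vanish. A morphism $f$ between free objects is \emph{admissible} if $e^{\ot k}\ot f$ is a braid morphism for some $k$, and hence for all larger $k$.

\begin{lem}\label{adm}
Linear combinations, composites, tensor products and partial traces of admissible morphisms are admissible. The morphism $\vartheta^{-1}$ is admissible.
\end{lem}

\begin{proof}
The claims for linear combinations and for $f\ot1$ are clear. The claim for composites holds because $e$ is idempotent. The morphism $e^{\ot k}\ot1_j\ot f$ is conjugate by a braid to $1_j\ot e^{\ot k}\ot f$. This settles tensor products.

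Suppose that $e^{\ot k}\ot g$ is a braid morphism. By Lemma \ref{absorb}, each component of $e^{\ot(k+1)}\ot g$ is a sum of terms $aR_Nb$ with $a,b\in\cB_N$. Since $\ptr(aR_Nb)=ab$, the morphism $e^{\ot(k+1)}\ot\ptr(g)$ is a braid morphism.

In particular $\vartheta=\ptr(R^{-1})$ is admissible. So is $\vartheta^{-1}$, which is a polynomial in $\vartheta$.
\end{proof}

A \emph{presentation} of an object $A$ consists of morphisms $\iota:A\to P$ and $\pi:P\to A$, with $P$ free, such that $\pi\iota=1$ and $\iota\pi$ is admissible. A morphism $f:A_1\to A_2$ of presented objects is called admissible if $\iota_2f\pi_1$ is admissible. Two presentations of $A$ are \emph{equivalent} if the identity of $A$ is admissible in both directions. Tensor products of presented objects are presented, and Lemma \ref{adm} extends to morphisms of presented objects. The objects $X^{\ot k}\ot V^{\ot n}$ have an obvious presentation, given by the idempotent $e^{\ot k}\ot1_n$.

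\begin{lem}\label{present}
Let $\cW$ be a finite set of words, and let $k$ exceed all their lengths. The objects $X^{\ot k}\ot V^w$, $w\in\cW$, have presentations for which $1\ot f$ is admissible for every elementary map $f$ between words of $\cW$. If $w$ contains no letter $V^*$, the presentation is the obvious one.
\end{lem}

\begin{proof}
Call a presented object $A$ \emph{divisible} if \eqref{key} holds with $x=1_A$, for some presented $Y$ and admissible $a,b$. For $P$ free, $X\ot P$ is divisible by Lemma \ref{absorb} with $g=1$. Composing $a$ and $b$ with $1\ot\pi$ and $1\ot\iota$, we see that $X\ot A$ is divisible for every presented $A$.

Let $A$ be divisible. Lemma \ref{rotate} gives $a^\flat b^\sharp=1$. Moreover
\[
b^\sharp a^\flat=\ptr\big((1\ot\vartheta^{-1})\,ba\big)
\]
is admissible. Thus $b^\sharp$ and $a^\flat$, composed with the presentation of $Y$, present $A\ot V^*$. This construction has the following properties.

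(i) If $f:A_1\to A_2$ is an admissible morphism of divisible objects, then $f\ot1_{V^*}$ is admissible. Indeed,
\[
b_2^\sharp(f\ot1)a_1^\flat=\ptr\big((1\ot\vartheta^{-1})\,b_2fa_1\big).
\]
Taking $f=1$ shows that different choices of $(Y,a,b)$ give equivalent presentations.

(ii) The map $1_A\ot\ev:A\ot V^*\ot V\to A$ is admissible. Indeed, $(1\ot\ev)(a^\flat\ot1)=a$.

(iii) If $A\ot V$ is divisible, with data $(Y,a,b)$, then $1_A\ot\db$ is admissible. Indeed, $b^\sharp(1_A\ot\db)=\ptr((1\ot\vartheta^{-1})b)$.

(iv) The presentations of $(X\ot A)\ot V^*$ and $X\ot(A\ot V^*)$ are equivalent. To see this, use the data $(X\ot Y,1\ot a,1\ot b)$ for $X\ot A$.

We now define a presentation of $A_{j,w}=X^{\ot j}\ot V^w$ for all $j\geq|w|$, by induction on the length $|w|$. At the same time we show that for $j>|w|$ it is equivalent to that of $X\ot A_{j-1,w}$, so that $A_{j,w}$ is divisible. For the empty word we take the obvious presentation. When a letter $V$ is appended, we take the tensor product. When a letter $V^*$ is appended to a word $u$, we have $j>|u|$. So $A_{j,u}$ is divisible and the above construction applies. The asserted equivalence passes to the longer word by (i) and (iv).

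Finally take $j=k$. An elementary map acting at the right end of a word is admissible: this is clear for $R$, and it is (ii) and (iii) for $\ev$ and $\db$. It stays admissible when letters are appended, by Lemma \ref{adm} and (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{torsion}]
We return to the separate notation $V,V'$ and $X,X'$. Let $y$ have degree $n$. Lift it to a linear combination $\tilde y$ of entries of $Z^{\ot n}$ in the free algebra. By assumption, $\tilde y$ is a combination of entries of finitely many relations $fZ^w-Z^{w'}f'$. Let $\cW$ consist of the words occurring in them, together with the word $V^{\ot n}$.

Take the presentations $(\iota_w,\pi_w)$ of Lemma \ref{present}. Only finitely many admissible morphisms $\iota_{w'}(1\ot f)\pi_w$ are involved. After tensoring on the left with one power of $e$, they all become braid morphisms. Enlarging $k$ accordingly, we obtain retractions
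\[
X^{\ot k}\ot V^w\xrightarrow{\ \iota_w\ }P_w\xrightarrow{\ \pi_w\ }X^{\ot k}\ot V^w,
\]
and likewise $\iota'_w,\pi'_w$ for $V'$, with the following property. For each of our elementary maps, the operators $\iota_{w'}(1\ot f)\pi_w$ and $\iota'_{w'}(1\ot f')\pi'_w$ are given by the same matrix over the algebras $\cB_N$.

Let $g=(g_N)$ be any family of $\cB_N$-linear maps $V'^{\ot N}\to V^{\ot N}$. It induces maps $P'_w\to P_w$ that commute with these matrices. Put $G_w=\pi_w\,g\,\iota'_w$. Then
\begin{align*}
(1\ot f)G_w&=\pi_{w'}\big(\iota_{w'}(1\ot f)\pi_w\big)g\,\iota'_w\\
&=\pi_{w'}\,g\,\big(\iota'_{w'}(1\ot f')\pi'_w\big)\iota'_w=G_{w'}(1\ot f').
\end{align*}
For $v\in X'^{\ot k}$ and $\xi\in(X^{\ot k})^*$, consider the substitution
\[
Z^w\longmapsto(\xi\ot1)\,G_w\,(v\ot1),\qquad w\in\cW .
\]
It defines a linear form on the span of the entries of these $Z^w$ in the free algebra. By the last computation this form kills our relations. Hence it kills $\tilde y$.

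For the word $V^{\ot n}$, the map $G_w$ is the restriction of $g_{mk+n}$. So the value of the form on $\tilde y$ is the value of $g_{mk+n}$ on $uy$, where $u\in W^k$ is the coefficient determined by $\xi$ and $v$. These coefficients span $W^k$, and the maps $g_{mk+n}$ exhaust the dual of the component of degree $mk+n$ of $E_{R,R'}$. Since $k$ does not depend on $g$, we conclude that $W^ky=0$.
\end{proof}

\section{The integral on $H_R$}\label{s4}

\begin{thm}\label{main}
Let $R$ be a closed Yang--Baxter operator over any field, and assume that its braid group representations are completely reducible. Then $H_R$ has a non-zero integral. More precisely, for each idempotent $0\neq e\in J_m$ the $H_R$-comodule $X=eV^{\ot m}$ is injective. Such an idempotent exists with $m<3d^2$.
\end{thm}

\begin{proof}
Let $P$ be a finite direct sum of powers of $V$, and let $N\subset P$ be an $H_R$-subcomodule. We claim that $X^{\ot l}\ot N$ is an $E_R$-subcomodule of $X^{\ot l}\ot P$ for large $l$.

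Consider the coefficient matrix of $P$ over $E_R$. Its block from $N$ to $P/N$ has finitely many entries, and they vanish in $H_R$. The map $E_R\to H_R$ is graded, with $\deg Z=1$ and $\deg T=-1$, so the homogeneous components of these entries vanish too. By Proposition \ref{torsion} with $R'=R$, the entries are annihilated by some $W^l$. The entries of the corresponding block for $X^{\ot l}\ot N$ are their products with elements of $W^l$. These are zero, which proves the claim.

Now let $0\to M_1\to M\to M/M_1\to0$ be exact in $\cC_R$. By Theorem \ref{cramer} there are $k\geq1$ and $H_R$-subcomodules $N_0\subset N_1\subset N_2\subset P$ such that
\[
X^{\ot k}\ot M\cong N_2/N_0,\qquad X^{\ot k}\ot M_1\cong N_1/N_0,
\]
compatibly with the inclusions. Apply the claim to $N_0$, $N_1$ and $N_2$. After tensoring with $X^{\ot(l+k)}$, our sequence comes from an exact sequence of $E_R$-comodules. That sequence splits, because $E_R$ is cosemisimple. The theorem now follows from Lemma \ref{split}.
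\end{proof}

By \cite{ACE}, it follows that $H_R$ has a finite coradical filtration and that its indecomposable injective comodules have bounded length.

\begin{thm}\label{equiv}
Let $R,R'$ be closed Yang--Baxter operators with completely reducible braid group representations. Assume that for each $n$ the two representations of the group algebra have the same kernel. Then there is a braided tensor equivalence $\cC_R\to\cC_{R'}$ taking $V$ to $V'$.
\end{thm}

\begin{proof}
The spaces $V^{\ot mk}$ and $V'^{\ot mk}$ are faithful modules over the same semisimple algebra. So some intertwiner between them is not killed by $e^{\ot k}$. This means that $W^k\neq0$ for all $k$. Proposition \ref{torsion} with $y=1$ gives $H_{R,R'}\neq0$. By symmetry $H_{R',R}\neq0$.

Consider the monoidal subcategory of $\cC_R\times\cC_{R'}$ whose objects are the words and whose morphisms are generated by the elementary maps, the inverse of $R$, and the inverses of the maps \eqref{closed}. It is rigid. The two projections give monoidal functors $F,F'$ from it to vector spaces. The relation \eqref{rel} for an invertible map implies the relation for its inverse. Hence the four coends of $F$ and $F'$ are $H_R$, $H_{R'}$, $H_{R,R'}$ and $H_{R',R}$.

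For two monoidal functors on a rigid category, the mixed coends are bi-Galois algebras whenever they are non-zero \cite[\S\S1--2]{Bi}. The cotensor product with a bi-Galois algebra is a tensor equivalence \cite{Sch}. This gives an equivalence $\Theta:\cC_R\to\cC_{R'}$. The matrices $Z^w$ define a monoidal transformation $F'\to\Theta F$, which is invertible by rigidity. So $\Theta$ takes $V$ to $V'$ and preserves the braidings of all $V^w$. Every object is a subquotient of a sum of these, so $\Theta$ is braided.
\end{proof}

The spaces $V$ and $V'$ may have different dimensions. The theorem shows that the quantum dimension $\Tr(C)=\oev\circ\db$ is determined by the kernels. For a Hecke symmetry in characteristic zero with $q$ not a root of unity, the kernels depend only on $q$ and the birank \cite{H0}. We thus recover the main theorem of \cite{H4} and the formula for $\Tr(C)$ assumed in \cite{H2}.

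\section{Orthogonality relations and the HCIZ integral}\label{s5}

From now on $\K$ is algebraically closed, and we assume:
\begin{center}
(S)\quad every $V^{\ot n}$ is a semisimple $H_R$-comodule.
\end{center}
This holds if $R$ is semisimple and $E_R\to H_R$ is injective, as is the case for the Hecke symmetries of \cite{H2}; see \cite{H1}. It also holds in case (b) of Section \ref{s1}.

\begin{lem}
If $\K=\mathbb C$ and $R$ is normal, then {\rm(S)} holds.
\end{lem}

\begin{proof}
Use an orthonormal basis of $V$. Since $S$ is bijective, the transposed matrix $Z^t$ is invertible over $H_R$. Since $R^\dagger$ is a polynomial in $R$, it commutes with $Z_1Z_2$. Hence $Z\mapsto Z^t$, $T\mapsto(Z^t)^{-1}$ defines an antilinear algebra endomorphism $\varphi$ of $H_R$. For $u\in H_R^*$, the form $h\mapsto\overline{u(\varphi(h))}$ acts on $V^{\ot n}$ as the adjoint of $u$. So the image of $H_R^*$ in $\End(V^{\ot n})$ is a $*$-algebra.
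\end{proof}

Under (S), Theorem \ref{criterion} applies with $P=\K$. So there is a non-zero left integral $\int$, and the comodule $X\subset V^{\ot m}$ of Theorem \ref{cramer} is injective.

Let $V_\lambda$ run over the simple polynomial comodules, and write $Z^\lambda=(z^\lambda_{ij})$ for their coefficient matrices. Call $\lambda$ \emph{typical} if $V_\lambda$ is injective. Decompose
\[
V_\lambda\ot V=\bigoplus_\nu V_\nu\ot M_{\lambda\nu},
\]
and write $\lambda\to\nu$ if $M_{\lambda\nu}\neq0$. Define $G_{\lambda\nu}\in\End(M_{\lambda\nu})$ by
\[
\ptr(1_{V_\nu}\ot h)=\Tr(G_{\lambda\nu}h)\,1_{V_\lambda},\qquad h\in\End(M_{\lambda\nu}).
\]
These matrices are computed from the tensor powers of $V$ and the operator $C$ alone.

\begin{thm}\label{orth}
Assume {\rm(S)}.
\begin{enumerate}
\item[(i)] There are operators $K_\lambda\in\End(V_\lambda)$ such that
\begin{equation}\label{schur}
\int z^\lambda_{ij}\,S(z^\mu_{kl})=\delta_{\lambda\mu}\,\delta_{il}\,(K_\lambda)_{kj}.
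\end{equation}
These values determine $\int$. The operator $K_\lambda$ is invertible if $\lambda$ is typical, and zero otherwise.
\item[(ii)] On $V_\lambda\ot V$ we have
\begin{equation}\label{rec}
K_\lambda\ot C=\bigoplus_\nu K_\nu\ot G_{\lambda\nu}.
\end{equation}
This recursion determines all the $K_\nu$ from any one invertible $K_\lambda$.
\item[(iii)] An index $\lambda$ is typical if and only if $G_{\mu\nu}\neq0$ for every arrow $\mu\to\nu$ on every path starting at $\lambda$. In particular, $H_R$ is cosemisimple if and only if $G_{\mu\nu}\neq0$ for all arrows.
\end{enumerate}
\end{thm}

\begin{proof}
(i) For comodules $M,N$ and a linear map $A:N\to M$, put
\[
\cI(A)=\int Z^M\,A\,S(Z^N).
\]
Left invariance of $\int$ says that $\cI(A)$ is a morphism of comodules. Schur's lemma then gives \eqref{schur}, that is, $\cI(A)=\Tr(K_\lambda A)\,1$ for $A\in\End(V_\lambda)$. Every $V^w$ is isomorphic to some $V^{\ot i}\ot V^{*\ot j}$. So the products in \eqref{schur} span $H_R$.

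Suppose that $K_\lambda\neq0$, and choose $A$ with $\cI(A)=1$. Let $V_\lambda\subset N$ be a subcomodule, with a linear retraction $r$. Then $\cI(Ar)$ is a retraction of comodules. Hence $\lambda$ is typical.

Conversely, let $\lambda$ be typical. Then $V_\lambda$ is both injective and projective. So every $N\in\cC_R$ is a direct sum of copies of $V_\lambda$ and a comodule $N'$ with $\Hom(N',V_\lambda)=0$. If $K_\lambda v=0$, the element $y=\sum_jz^\lambda_{1j}v_j$ therefore satisfies $\int yS(h)=0$ for all $h\in H_R$. By non-degeneracy $y=0$, and so $v=0$.

(ii) Since $\oev$ is a morphism of comodules, we have $\Tr(CZA\,S(Z))=\Tr(CA)$ for all $A\in\End(V)$. It follows that $\ptr\,\cI(A)=\cI(\ptr A)$ for $A\in\End(V_\lambda\ot V)$. The right-hand side is the scalar $\Tr((K_\lambda\ot C)A)$. By \eqref{schur}, the left-hand side is the scalar $\sum_\nu\Tr((K_\nu\ot G_{\lambda\nu})A_{\nu\nu})$, where $A_{\nu\nu}$ are the diagonal blocks of $A$. This proves \eqref{rec}.

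If $\lambda$ is typical and $\lambda\to\nu$, then \eqref{rec} shows that $K_\nu$ and $G_{\lambda\nu}$ are invertible, and that $K_\lambda$ determines $K_\nu$. Conversely, $K_\lambda\ot C$ is determined by the $K_\nu$. It is proportional to any other solution obtained by rescaling, so we only need to connect two typical indices $\lambda,\lambda'$. Any simple summand of $V_\lambda\ot V_{\lambda'}\cong V_{\lambda'}\ot V_\lambda$ is reached from both of them by a path through typical indices. Along an arrow $\mu\to\nu$ of such a path, $K_\nu$ also determines $K_\mu$. Indeed, the difference $D$ of two candidates would make $D\ot C$ vanish on the subcomodule $V_\nu\ot M_{\mu\nu}$. Then $D$ would vanish on the smallest subspace $U\subset V_\mu$ for which $U\ot V$ contains that subcomodule. This $U$ is the image of a non-zero morphism $V_\nu\ot M_{\mu\nu}\ot V^*\to V_\mu$, so $U=V_\mu$ and $D=0$. Thus one invertible $K_\lambda$ determines all the others.

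(iii) We have just seen that the condition is necessary. Suppose that $\lambda$ is not typical. The comodule $V_\lambda\ot X\subset V_\lambda\ot V^{\ot m}$ is injective, so some path from $\lambda$ reaches a typical index. This path contains an arrow $\mu\to\nu$ with $K_\mu=0$ and $K_\nu$ invertible. Then \eqref{rec} forces $G_{\mu\nu}=0$. The last assertion is the case $V_\lambda=\K$.
\end{proof}

The initial value for the recursion is found from the group-like element $\alpha$ of Section \ref{s1}. Applying $(\int\ot\,\mathrm{id})\Delta$ to $z^\lambda_{ij}S(z^\lambda_{ki})$ shows that $v\ot\xi\mapsto\xi(K_\lambda v)$ is a morphism from $V_\lambda\ot V_\lambda^*$ to the one-dimensional comodule defined by $\alpha$. Such a morphism is unique up to a scalar.

In particular, suppose that for one typical $\lambda$ all one-dimensional quotients of $V_\lambda\ot V_\lambda^*$ are trivial. Then $\alpha=1$, and $K_\mu=p_\mu C_\mu$ for all $\mu$. Here $C_\mu$ is the reflection operator of $V_\mu$, defined in the same way as $C$, and the scalars $p_\mu$ are given by \eqref{rec}. For a Hecke symmetry the spaces $M_{\lambda\nu}$ are lines, and \eqref{rec} plays the role of the equation with Murphy operators in \cite{H2}.

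\begin{cor}[HCIZ formula]
Assume {\rm(S)}. Let $M,N$ be operators on $V^{\ot n}$ that commute with all its comodule endomorphisms, and let $M_\lambda,N_\lambda$ be the operators they induce on $V_\lambda$. Let $d_\lambda$ be the multiplicity of $V_\lambda$ in $V^{\ot n}$. Then
\[
\int\Tr\big(M\,Z^{\ot n}\,N\,S(Z^{\ot n})\big)=\sum_{\lambda\ \mathrm{typical}}d_\lambda\,\Tr(M_\lambda)\,\Tr(K_\lambda N_\lambda).
\]
\end{cor}

\begin{proof}
By \eqref{schur}, the operator $\cI(N)$ acts on each copy of $V_\lambda$ as the scalar $\Tr(K_\lambda N_\lambda)$. The left-hand side is $\Tr(M\,\cI(N))$.
\end{proof}

For the flip in characteristic zero every $\lambda$ is typical, and the normalized integral has $K_\lambda=r_\lambda^{-1}$. Taking for $M$ and $N$ the $n$-th tensor powers of two matrices, we return to the formula of Itzykson and Zuber.

\end{document}
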